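\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thmmain}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{clm}[prop]{Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ZZ}{\Z\boxtimes\Z}
\newcommand{\Zei}{\Z^2_{\uparrow\nearrow}}
\newcommand{\eps}{\varepsilon}

\title{The Containment Game: the critical spreading exponent is one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Containment Game, Spreader advances through an infinite graph while holding at most $g(t)$ vertices at turn $t$, and Container tries to confine her by deleting $q$ vertices per turn. For $g=\infty$ this is the Firefighter Problem. Feldheim and Israeli proved that on the strong grid $\ZZ$ some $g(t)=O(t^{6/7})$ makes Spreader as hard to contain as the unrestricted fire, and that $g(t)=c\sqrt t$ does not when $c$ is small. They conjectured that the correct exponent is $1/2$. We prove this conjecture by giving an explicit Spreader strategy with $g(t)=O(\sqrt t\log^{3/2}t)$, both in the plane and in the eighth plane. We do not know whether the logarithmic factor can be removed.
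\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Containment Game, Firefighter Problem, Conway's angel problem, pursuit-evasion games}

\section{Introduction}

Two well-known games ask how quickly vertices must be removed from a grid in order to confine a fugitive. In Conway's \emph{Angel Problem}~\cite{BCG,Conway} the fugitive is a single piece, which chooses its route as it goes. In Hartnell's \emph{Firefighter Problem}~\cite{Hartnell} it is a fire, which takes all routes at once. Feldheim and Israeli~\cite{FI} interpolated between the two by limiting the number of vertices that the fugitive may hold.

Their \emph{Containment Game} is played on an infinite graph $G$, with a real parameter $q>0$ and a function $g$. It begins with a finite set $B_0$ of occupied vertices. At step $t\ge1$, \emph{Container} deletes at most $\lfloor qt\rfloor-\lfloor q(t-1)\rfloor$ unoccupied vertices. Then \emph{Spreader} replaces $B_{t-1}$ by a set $B_t$ of at most $g(t)$ undeleted vertices, each within distance one of $B_{t-1}$. Spreader wins if she occupies infinitely many vertices over the course of the game. We write $q(G,g)$ for the set of those $q$ for which Container wins from every finite $B_0$. Clearly $q(G,\infty)\subseteq q(G,g)$, and the question raised in~\cite{FI} is how slowly $g$ may grow if equality is to hold.

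As in~\cite{FI}, we consider two graphs. One is the strong grid $\ZZ$. The other is the \emph{eighth plane} $\Zei$, with vertex set $\{(x,y)\in\Z^2:0\le x\le y\}$, in which $(x,y)$ is joined to $(x,y+1)$ and $(x+1,y+1)$. It is known~\cite{Fogarty,FH} that
\begin{equation}\label{eq:fire}
q(\Zei,\infty)=(1,\infty)\qquad\text{and}\qquad q(\ZZ,\infty)=(3,\infty).
\end{equation}
For both graphs, Feldheim and Israeli proved that $q(G,Ct^{6/7})=q(G,\infty)$ for large $C$~\cite[Theorem~1]{FI}, whereas $q(G,c\sqrt t)\ne q(G,\infty)$ for $c<1/6$~\cite[Theorem~2]{FI}. They asked for the gap to be closed, and conjectured that growth of order $t^{1/2+\delta}$ suffices for every $\delta>0$. Our result confirms this.

\begin{thmmain}\label{thm:main}
Let $G\in\{\Zei,\ZZ\}$. If $C$ is a large enough constant, then
\[q\big(G,\;C\sqrt t\,\log^{3/2}(t+1)\big)=q(G,\infty).\]
\end{thmmain}

The threshold is therefore determined up to a factor of $O(\log^{3/2}t)$. By~\eqref{eq:fire}, to prove the theorem it is enough to beat a Container who deletes one vertex per step in $\Zei$, or three per step in $\ZZ$, from some initial set.

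\subsection{Related work}

\textbf{Angels and fires.} The Angel Problem was solved by Bowditch~\cite{Bowditch}, G\'acs~\cite{Gacs}, Kloster~\cite{Kloster} and M\'ath\'e~\cite{Mathe}. Fires that spread only to a limited number of vertices were proposed by Develin and Hartke~\cite{DH} and studied on finite graphs by Bonato, Messinger and Pra\l{}at~\cite{BMP}. The Pyro game of Messinger and Yarnell~\cite{MY} is another variant with a slow, adversarial fire. To our knowledge, the exponent $6/7$ of~\cite{FI} had not been improved.

\textbf{Ideas taken from earlier work.} The count on which everything rests is Fogarty's~\cite{Fogarty}: a front gains vertices at its ends and loses at most one to each deletion. The argument that three of the four fronts in the plane always advance is due to Feldheim and Hod~\cite{FH}. From~\cite{FI} we take the plan of letting a few occupied vertices stand for an interval of the fire, of spreading more when Container plays nearby, and of assembling a strategy in the plane from half-plane strategies that re-ignite one another. Section~\ref{sec:plane} follows these two papers closely. The new part is the strategy for a single front, in Section~\ref{sec:front}.

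\subsection{Open problems}

Theorem~\ref{thm:main} falls short of the optimal statement, which we have neither proved nor disproved.

\begin{problem}
Is $q(G,C\sqrt t)=q(G,\infty)$ for some constant $C$, when $G\in\{\Zei,\ZZ\}$?
\end{problem}

Logarithms enter our proof in two places: the number of seeds in a guard (Section~\ref{sec:guard}) and the number of trials in a round (Section~\ref{sec:trials}).

\subsection{Overview of the Spreader strategy}

On a single front, Spreader advances one row per step. She keeps a set of \emph{claimed} columns, which plays the part of the front of the real fire, although most claimed columns are unoccupied. Columns are grouped into \emph{cells} of width $w\approx\sqrt{t/\log t}$, and time into \emph{rounds} of length $h\approx w\log w$. A single path that survives a round inside a cell is as good as a full cell: from it Spreader can reach the columns of her choice, unless $w$ vertices of the cell have been deleted. So away from the ends of the front she only needs to survive in each cell.

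If few vertices ahead of a cell are deleted, she survives by means of a \emph{guard}. This consists of about $\log w$ well-separated seeds, all of which grow whenever Container plays in the cell. The cost of killing one more seed increases geometrically, and killing the whole guard costs $w$ deletions, exactly as much as stopping the real fire in that cell.

If many vertices ahead are deleted, she passes through the columns that remain intact. Should there be too many of these in total, she uses only a sample. Container can then kill some cells cheaply, but they form a small part of the sample, and the deletions he has wasted on the other cells make up for them.

Near the ends of the front she occupies the intact claimed columns. She also occupies one carefully chosen blocked column for each future step and direction, which ensures that no growth is lost when a wall cuts the front back.

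\subsection{Overview of the proof}

A cell uses $O(\log w)$ occupied vertices, plus $O(\log w)$ for each recent deletion in it. There are $O(h)$ cells and $O(h)$ recent deletions, and all other parts of the strategy use $O(h)$ vertices. This gives the bound $O(h\log h)$. To show that the strategy wins, we charge every lost claim, and every missed opportunity to grow, to a deleted vertex of its own.

\subsection{Notations}

We let $\N=\{0,1,\dots\}$ and $a_+=\max(a,0)$, and $\log$ is the natural logarithm. An occupied vertex is called a \emph{token}. The set of vertices deleted by time $t$ is $F_t$. The vertex $(x,y)$ lies in \emph{column} $x$ and \emph{row} $y$. Implicit constants depend only on $q$.

\subsection{Outline of the paper}

Section~\ref{sec:front} treats a single front and proves Theorem~\ref{thm:main} for $\Zei$. Section~\ref{sec:plane} combines four fronts to prove it for $\ZZ$. A table of notations appears at the end.

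\section{The Eighth Plane and the Directed Half-Plane}\label{sec:front}

\textbf{Outline of this section.} Section~\ref{sec:key} reduces the theorem for $\Zei$ to Proposition~\ref{prop:front}. Section~\ref{sec:tools} states two lemmas about play inside one cell. The strategy is defined in Section~\ref{sec:strategy} and analysed in Sections~\ref{sec:sparse} and~\ref{sec:analysis}. The two lemmas are proved in Sections~\ref{sec:trials} and~\ref{sec:guard}.

\subsection{A single front and proof of Theorem~\ref{thm:main} for the eighth plane}\label{sec:key}

For $d\in\{1,2\}$ and $y\ge1$, put $E_y=\{(-1)^{y-1}\}$ if $d=1$, and $E_y=\{-1,1\}$ if $d=2$. Let $\Gamma_d$ be the directed graph on $\Z\times\N$ in which the \emph{children} of $(x,y-1)$ are the vertices $(x+\sigma,y)$ with $\sigma\in\{0\}\cup E_y$. Note that $|E_y|=d$, and that each direction is available in at least one of any two consecutive steps.

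Fix an integer $q\ge1$. The game on $\Gamma_d$ starts from a non-empty set $B_0\subseteq\{(0,0),(1,0)\}$ and a finite set $F_0$ of deleted vertices, disjoint from $B_0$. At step $t$, Container deletes at most $q$ vertices, and Spreader chooses $B_t$ among the undeleted children of $B_{t-1}$. Thus $B_t$ lies in row $t$. We disregard deletions made in rows that have already been passed.

Let $H_t$ be the smallest interval containing all columns occupied at times up to $t$. The \emph{territory} $T_t$ consists of the vertices $(x,y)$, with $1\le y\le t$, such that $x\in H_{y-1}$ or $(x,y)$ is a child of a vertex of $B_{y-1}$.

\begin{prop}\label{prop:front}
Spreader has a strategy on $\Gamma_d$, in which she also maintains sets $V_t\subseteq H_t$, with the following properties. The strategy \emph{stops} at the first time $t$ with $V_t=\emptyset$, if there is one, and the statements refer to all times up to and including that time.
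\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|B_t|=O\big(\sqrt{t+3}\,\log^{3/2}(t+3)\big)$.
\item $|V_t|+|F_t\cap T_t|\ge|B_0|+dt$.
\item If $V_t=\emptyset$ then $B_t=\emptyset$. If $B_t=\emptyset$ then the strategy eventually stops.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Zei$]
The map $(x,y)\mapsto(x+\lfloor y/2\rfloor,y)$ identifies the descendants of the origin in $\Gamma_1$ with $\Zei$. Apply the proposition with $d=q=1$, $B_0=\{(0,0)\}$ and $F_0=\emptyset$. By (b), $|V_t|\ge1+t-|F_t|\ge1$, so the strategy never stops. By (c), Spreader occupies a vertex in every row, and (a) gives the required bound on $|B_t|$.
\end{proof}

\subsection{Cells, rounds and two local tools}\label{sec:tools}

Put $\eps=1/(200q)$ and $L=2/\eps$. Let $w_0$ be a large integer depending on $q$, and then let $A$ be large.

\textbf{Cells and rounds.} Partition $\N$ into intervals so that the one beginning at $x$ has width $w_0+\lceil\sqrt{(x+3)/\log(x+3)}\,\rceil$, and extend this to $\Z$ by the reflection $x\mapsto-1-x$. These intervals are the \emph{cells}. The width of a cell $I$ is denoted by $w_I$, or simply $w$. A vertex, token or deletion is \emph{in} $I$ if its column is. Define
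\[t_0=0,\qquad h_j=\big\lceil A\sqrt{(t_j+3)\log(t_j+3)}\,\big\rceil,\qquad t_{j+1}=t_j+h_j.\]
\emph{Round $j$} consists of the steps, and the rows, $t_j+1,\dots,t_{j+1}$. We have $h_j\le h_{j+1}=O(h_j)$ and $H_{t_j}\subseteq[-t_j,t_j+1]$. Only $O(h_j)$ cells meet this interval, and since $A$ is large, each of them satisfies
\begin{equation}\label{eq:fit}
16w(\log_2w+2)\le h_j.
\end{equation}
The \emph{horizon} of round $j$ consists of the rows of rounds $j,\dots,j+L+1$. The number of deletions made during rounds $j-L-1,\dots,j+L+1$ is at most
\[D_j:=(2L+3)\,q\,h_{j+L+1}=O(h_j).\]

Write $I[i,i']$ for the set of vertices in $I$ whose rows belong to rounds $i,\dots,i'$, and put $I[i]=I[i,i]$. For a set $R$ of vertices, $f(R)$ is the number of its vertices that are ever deleted, and $f_j(R)$ is the number deleted by time $t_j$. The value $f(I[i,i'])$ is known at the end of round $i'$.

\textbf{Calm and supplied cells.} Round $i$ is \emph{calm} for $I$ at time $t_j$ if $f_j(I[i,i+1])\le\eps w$. The cell $I$ is \emph{supplied} in round $i$ if $f(I[i])<w$ and Spreader's tokens contain a directed path in $I$ from row $t_i$ to row $t_{i+1}$.

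In the next two lemmas $I$ is a cell that meets $H_{t_i}$. The bounds on the number of tokens hold at every step, whether or not $I$ turns out to be supplied.

\begin{lem}[Delivery]\label{lem:delivery}
Let $Z\subseteq I$ be given at time $t_i$, and let $c$ count the deletions made in $I$ since then. Spreader can play in round $i$ with $O(1+|Z|+c)$ additional tokens in $I$ so that the following holds. If $I$ is supplied in round $i$, then at time $t_{i+1}$ she has a token on every column of $Z$ that has no deleted vertex in $I[i]$.
\end{lem}

\begin{lem}[Guard]\label{lem:guard}
Suppose that round $i$ is calm for $I$ at a time $t_j\le t_i$, and let $c$ count the deletions made in $I$ since $t_j$. Spreader can play in rounds $i$ and $i+1$ with $O((1+c)\log w)$ additional tokens in $I$ so that the following holds. If $I$ is supplied in round $i$ and $f(I[i,i+1])<w$, then these tokens supply $I$ in round $i+1$.
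\end{lem}

We call the tokens of Lemma~\ref{lem:guard} a \emph{guard for rounds $i,i+1$}. They are discarded at the end of round $i+1$.

\subsection{Winning Spreader strategy}\label{sec:strategy}

The set $V_t$ is the set of columns \emph{claimed} at time $t$. In each round, each cell is either \emph{open} or \emph{held}.

\textbf{Open cells.} A \emph{rider} is a token that moves straight up until it meets a deleted vertex. The only tokens in an open cell are riders, and they stand on claimed columns. A claimed column in an open cell is of one of two kinds.
\begin{itemize}
\item An \emph{ordinary} column carries a rider. The claim is dropped when the rider is lost.
\item A \emph{doomed} column has a \emph{deadline}, a row in which it is known to contain a deleted vertex. It need not carry a rider. The claim is dropped when the deadline is reached.
\end{itemize}
Initially all cells are open, and the claims are the columns of $B_0$, which are ordinary.

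\textbf{Growth.} At step $y$, for each $\sigma\in E_y$, let $x$ be the column furthest in direction $\sigma$ among the riders in open cells at time $y-1$, if there are any. Unless $(x+\sigma,y)$ is deleted, Spreader puts a new rider there and, if its column was unclaimed, claims it as an ordinary column. Claim~\ref{clm:interior} will show that this always takes place in an open cell.

\textbf{Held cells.} The claims in a held cell change only at the ends of rounds. Some held cells are declared \emph{guarded} in round $j$. Such a cell has all its columns claimed, has a guard for rounds $j-1,j$, and was supplied in round $j-1$. It is \emph{breached} if $f(I[j-1,j])\ge w$. Otherwise it is supplied in round $j$, by Lemma~\ref{lem:guard}.

\textbf{Planning a round.} At time $t_j$, a claimed column is \emph{safe} if it lies in an open cell or in a cell guarded in round $j$, and none of its vertices in the horizon of round $j$ has yet been deleted. A cell is \emph{inner} if there are more than $2D_j$ safe columns on each side of it. Spreader applies the following three rules. Cells to which none of them applies carry on as before.

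\begin{enumerate}[label=\textbf{(R\arabic*)},leftmargin=*]
\item \emph{Release.} This applies to each guarded cell $I$ that is not inner. Each unsafe column of $I$ receives as its deadline the lowest row of the horizon in which it contains a deleted vertex. Some of these columns are then \emph{picked}, jointly for all the cells released in this round, as follows. Go through the rows $y$ of rounds $j+1,\dots,j+L+1$ in \emph{decreasing} order, and through $\sigma\in E_y$. Among the columns with deadline at least $y$ that have not been picked yet, let $p_j(y,\sigma)$ be the one furthest in direction $\sigma$. It is undefined if there is none.

Spreader delivers tokens to the safe and the picked columns of $I$, using Lemma~\ref{lem:delivery}. At the end of the round $I$ becomes open, the tokens on these columns become riders, and all other tokens in $I$ are discarded. Safe columns with a rider become ordinary. Columns whose deadline is still ahead become doomed. The other claims in $I$ are dropped.

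\item \emph{Renewal.} This applies to each guarded inner cell $I$ for which round $j$ is calm at time $t_j$. Spreader starts a guard for rounds $j,j+1$. If $I$ is breached, then at the end of the round its claims are dropped, its tokens are discarded, and it becomes open. Otherwise it is guarded in round $j+1$.

\item \emph{Crossing.} This applies to each remaining guarded cell, and to each inner open cell that has at least one claim and no doomed column. Such a cell $I$ is held until the crossing is over. Its \emph{exit} is the first round $e\in\{j+2,\dots,j+L\}$ that is calm for $I$ at time $t_j$.

If there is an exit, Spreader keeps riders in $I$ until the end of round $e$. If $I$ was open, these are its existing riders. If $I$ was guarded, she delivers them in round $j$ to a set $Z_I$ of safe columns, specified below. In round $e$ she starts a guard for rounds $e,e+1$. The crossing \emph{succeeds} if some rider is left at the end of round $e$ and $f(I[e])<w$, in which case $I$ was supplied in round $e$. The riders are then discarded, all columns of $I$ are claimed, and $I$ is guarded in round $e+1$.

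Otherwise, or if there is no exit, the crossing \emph{fails}. The tokens in $I$ are then discarded. At the end of round $j+L+1$ its claims are dropped and it becomes open.
\end{enumerate}

\textbf{Thinning.} Let $\mathcal H_j$ be the set of guarded cells that begin a crossing at time $t_j$ and have an exit. Let $m_I$ be the number of safe columns in $I$, and put $M_j=2D_j(1+1/\eps)$. If $\sum_{I\in\mathcal H_j}m_I\le M_j$, let $Z_I$ consist of all safe columns of $I$. Otherwise choose $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:thin}
\sum_{I\in\mathcal H_j}u_I=M_j,\qquad\text{where }u_I=\min(m_I,\lambda w_I),
\end{equation}
and let $Z_I$ be any set of $\lceil u_I\rceil$ safe columns of $I$. We call $I$ \emph{thinned} if $|Z_I|<m_I$.

\textbf{Stopping.} A column picked as $p_j(y,\sigma)$ is \emph{pending} at the times $t$ with $t_{j+1}\le t<y$. If at some time no token is left and every claimed column is a pending pick, Spreader drops all her claims.

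\medskip
This completes the strategy. The rules give the following directly.

\begin{obs}\label{obs:age}
A cell $I$ held in round $i$ was inner at some time $t_j$ with $i-L-1\le j\le i$. If $I$ is guarded in round $i$, then $j$ can be chosen so that $f_j(I[i-1,i])\le\eps w$. Hence, if it is breached, at least $w/2$ deletions were made in it during rounds $i-L-1,\dots,i$.
\end{obs}

An inner cell lies between two claimed columns. It follows by induction that $V_t\subseteq H_t$, and that the vertices of a cell in the rounds in which it is held belong to the territory.

\begin{clm}\label{clm:interior}
Suppose that some cell is held in round $i$. Then just before each step of this round there is a rider in an open cell to the right of all held cells, and another to the left of them.
\end{clm}

\begin{proof}
We treat the right side. Let $I$ be the rightmost cell that is inner at one of the times $t_j$ with $i-L-1\le j\le i$, and fix such a $j$ for $I$. By Observation~\ref{obs:age}, no cell to the right of $I$ is held in round $i$. At time $t_j$ there are more than $2D_j$ safe columns to the right of $I$, and their cells are not inner at any of the times $t_j,\dots,t_i$.

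Those of these columns that lie in open cells at time $t_j$ are ordinary, because a doomed column has its deadline within the horizon. Their cells remain open through round $i$. The others lie in guarded cells, which can only happen if $j<i$. These cells are released in round $j$ and then remain open through round $i$.

Round $i$ lies in the horizon of round $j$. So each of these columns carries a rider at the time in question, unless a deletion was made on it after $t_j$ or its cell was breached in round $j$. By Observation~\ref{obs:age}, the number of exceptions in any cell is at most twice the number of deletions made there during rounds $j-L-1,\dots,j+L+1$. There are therefore at most $2D_j$ exceptions in all.
\end{proof}

Proposition~\ref{prop:front}(c) follows. Indeed, every token stands on a claimed column or lies in a held cell, and a held cell has claims. Conversely, once no token is left, no cell is ever held again, by Claim~\ref{clm:interior}. All claims are then doomed, and they disappear by their deadlines.

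\subsection{Sparsity of the strategy}\label{sec:sparse}

\begin{proof}[Proof of Proposition~\ref{prop:front}\textnormal{(a)}]
We show that $O(h_i\log h_i)$ tokens are used during round $i$.

At any time $t_j$, the cells that are not inner contain $O(h_j)$ safe columns. Indeed, on each side there are at most $2D_j$ of them in addition to those in a single cell, and $w\le h_j$. There are $O(h_j)$ picks in round $j$. Moreover, $\sum_{I\in\mathcal H_j}|Z_I|\le M_j+|\mathcal H_j|=O(h_j)$. Thus the deliveries of round $j$ have $O(h_j)$ target columns. Counting growth as well, $O(h_j)$ riders are created in round $j$.

In round $i$ each cell has at most two guards and one delivery, and their counters $c$ started no earlier than $t_{i-L-1}$. By Lemmas~\ref{lem:delivery} and~\ref{lem:guard}, together they use $O((h_i+D_i)\log h_i)$ tokens.

It remains to count old riders. Put $j=i-L-2$, and consider a rider that was created before $t_j$ and is in an open cell at time $t_i$. Riders do not outlive a crossing, so its cell has been open since $t_j$. Its column has no deleted vertex in rounds $j,\dots,i-1$, so it was safe at time $t_j$. There are $O(h_j)$ such riders in cells that were not inner at time $t_j$. If the cell was inner, then it contained a doomed column, since no crossing began. It had therefore been released in round $j-L-1$ or later, and the rider is no older than that round. Hence all but $O(h_i)$ riders in open cells at time $t_i$ were created in the preceding $2L+3$ rounds, and their total number is $O(h_i)$.

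Finally, a rider in a crossing was either delivered during the last $L+1$ rounds or stood in an open cell at the start of one of them. There are $O(h_i)$ of these as well.
\end{proof}

\subsection{Strategy analysis}\label{sec:analysis}

\begin{proof}[Proof of Proposition~\ref{prop:front}\textnormal{(b)}]
We \emph{pay} for every dropped claim, and for every pair $(y,\sigma)$ with $\sigma\in E_y$, at the time when it occurs. Each payment is either a newly made claim or a deleted vertex of the current territory, and nothing is used twice. There are $dt$ pairs up to time $t$ and $|V_0|=|B_0|$, so this proves (b). We also maintain the following invariant.
\begin{equation}\label{eq:reserve}
\text{Every pending pick without a rider has a \emph{reserve}: an unused deleted vertex set aside for it.}
\end{equation}
Reserves are likewise taken from the territory. Vertices of a cell in the rounds in which it is held are used only in Steps 1 and 2, or as reserves set aside in Step 1.

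\textbf{Step 1: releases and renewals.} Let $I$ be released or renewed in round $j$. If it is breached, assign $w$ deleted vertices of $I[j-1,j]$ to its $w$ columns. They pay for the dropped claims and provide the reserves. If $I$ is released and not breached, then it is supplied in round $j$. By Lemma~\ref{lem:delivery}, every dropped column, and every pick without a rider, contains a deleted vertex of $I[j]$, which we use. A renewal without a breach needs no payment.

\textbf{Step 2: crossings.} Claims are dropped only in failed crossings. Consider one that began at time $t_j$.
\begin{itemize}
\item If there is no exit, then the $L/2$ disjoint sets $I[i,i+1]$, for $i=j+2,j+4,\dots,j+L$, contain more than $\eps wL/2=w$ deleted vertices in total.
\item If $f(I[e])\ge w$, or if $I$ was guarded and breached in round $j$, we again have $w$ deleted vertices.
\item Otherwise no rider is left at the end of round $e$. If $I$ is not thinned, then every claimed column of $I$ contains a deleted vertex in the horizon of round $j$.
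\end{itemize}
In these cases $I$ pays for its own claims at the end of round $j+L+1$.

It remains to pay for the thinned cells, so suppose that~\eqref{eq:thin} is in force. Call $I\in\mathcal H_j$ \emph{spoiled} if at least $u_I/2$ deletions are made in it during rounds $j-L-1,\dots,j+L+1$. The sum of $u_I$ over the spoiled cells is at most $2D_j$.

An unspoiled cell suffers fewer than $u_I/2\le w/2$ such deletions. It is not breached, by Observation~\ref{obs:age}, and it has $f(I[e])<\eps w+w/2<w$. Also, some column of $Z_I$ has no deleted vertex in the horizon. Its crossing therefore succeeds. Round $j$ was not calm for it, since it was not renewed, so $I[j,j+1]$ contains more than $\eps w_I\ge\eps u_I/\lambda$ deleted vertices. The unspoiled cells thus provide at least
\[\frac{\eps}{\lambda}(M_j-2D_j)=\frac{2D_j}{\lambda}\]
deleted vertices. A thinned cell has $w_I=u_I/\lambda$, so the spoiled thinned cells have at most $2D_j/\lambda$ claims in total. We pay for those that are dropped with the vertices just found.

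No vertex is used twice in Steps 1 and 2. After a cell has paid for itself it becomes open. Vertices of $I[j-1]$ are used on behalf of a cell guarded in round $j$, but round $j-1$ was then an exit or a renewal without a breach, from which nothing else was taken. An unspoiled cell gives up vertices of rounds $j$ and $j+1$, while later payments in that cell involve only rounds from $e\ge j+2$ onwards.

\textbf{Step 3: open cells.} A dropped ordinary claim is paid for by the vertex that stopped its rider. A doomed claim is paid for by the deleted vertex at its deadline.

Now consider a pair $(y,\sigma)$. Suppose first that there are riders in open cells at time $y-1$, and let $x$ be as in the growth rule. By Claim~\ref{clm:interior}, the column $x+\sigma$ lies in an open cell, and it has no rider. There are three cases.
\begin{enumerate}[label=(\roman*)]
\item It is unclaimed at time $y-1$. We pay with the new claim, or with $(x+\sigma,y)$ if that vertex is deleted.
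\item It is a pick that is pending at time $y-1$. We pay with its reserve.
\item It is any other doomed column, released in some round $j$. Its deadline is at least $y$, and it was not picked for row $y$ or a later row. It was therefore a candidate when $p_j(y,\sigma)$ was chosen. So $p_j(y,\sigma)$ exists and lies beyond $x+\sigma$. This pick has no rider, and we pay with its reserve.
\end{enumerate}
When $d=2$, the two directions use columns on opposite sides of the riders, so these payments are distinct.

Suppose next that no open cell has a rider at time $y-1$. By Claim~\ref{clm:interior}, no cell is held, no token is left, and all claims are doomed. Since the strategy has not stopped, some claimed column is not a pending pick. If it was released in round $j$, then as in (iii) the picks $p_j(y,\sigma)$ exist for all $\sigma\in E_y$. They are distinct, and their reserves pay for step $y$. When the stopping rule is applied, each dropped claim is paid for by its own reserve.

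Finally, we check that step $y$ preserves~\eqref{eq:reserve}. Let $p$ be a pick that is pending at both times $y-1$ and $y$. Its deadline exceeds $y$. Hence, if $(p,y)$ is deleted, this vertex has not been used above and can serve as the reserve of $p$. If $(p,y)$ is not deleted, then $p$ keeps its rider, if it had one. Otherwise its reserve can have been spent only in case (ii), in which $p$ receives a new rider.
\end{proof}

\subsection{Trials: proof of Lemma~\ref{lem:delivery}}\label{sec:trials}

The construction below serves both lemmas. It uses the counter $c$ of the lemma in question and a family of \emph{targets} $U(m)\subseteq I$.

From the start of round $i$, Spreader makes consecutive \emph{trials} of sizes $m=1,2,4,\dots$, each lasting $16w$ steps. A trial is \emph{final} if $m\ge w$, or if $c\le m$ at its end. No trial follows the final one. By~\eqref{eq:fit} all trials fit into the round, and a trial of size $m>1$ is made only when $c>m/2$.

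A \emph{zigzag} is a path that starts in the rightmost column of $I$, moves left whenever it can until it reaches the leftmost column, and then moves right whenever it can until it is back in the rightmost column. In the other steps it moves straight up. It takes at most $4w$ steps. For a trial that begins at time $y_0$, consider the $6w$ zigzags starting in rows $y_0+2,y_0+4,\dots,y_0+12w$. They are vertical translates of one another by even amounts, and each of the two legs of a zigzag meets a column in at most two consecutive rows. So every vertex lies on at most two of them.

Spreader selects $2m+1$ of these zigzags that contain no deleted vertex at time $y_0$, or as many as there are. During the trial she occupies every undeleted child of one of her tokens that lies on a selected zigzag or in a column of $U(m)$. This takes at most $2m+1+|U(m)|$ additional tokens. They are discarded at the end of the trial, except for those on $U(m)$ after the final trial.

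\begin{clm}\label{clm:trial}
If $I$ is supplied in round $i$, then at the end of the final trial Spreader has a token on every column of $U(m)$ that has no deleted vertex in the rows of this trial.
\end{clm}

\begin{proof}
As $f(I[i])<w$, fewer than $2w$ of the zigzags ever contain a deleted vertex. Since $m<2w$, she does select $2m+1$ of them. At most $m$ vertices of $I[i]$ are deleted during the final trial, because $c\le m$ or $m\ge w$. Hence some selected zigzag stays intact.

Let $z_y$ be its column in row $y$, and let $\pi_y$ be the column of a path of tokens that supplies $I$. The zigzag starts with $z_y\ge\pi_y$, and has $z_y\le\pi_y$ at its turning point. Take the first row $y$ with $z_y\le\pi_y$. Either $z_y=\pi_y$, or the two paths have just swapped adjacent columns, so that $z_y=\pi_{y-1}$. In both cases $(z_y,y)$ is a child of $(\pi_{y-1},y-1)$. From this row on, Spreader occupies the zigzag, including its whole second leg, which visits every column of $I$. In each column of $U(m)$ a token then continues straight up.
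\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delivery}]
Take $U(m)=Z$ for all $m$. After the final trial, move the tokens on $Z$ straight up until the round ends.
\end{proof}

\subsection{Guards: proof of Lemma~\ref{lem:guard}}\label{sec:guard}

We begin with a version of Fogarty's count~\cite{Fogarty} for a fire confined to a strip.

\begin{clm}\label{clm:strip}
Let $J$ be a finite interval and $X_a\subseteq J$. For $y>a$, let $X_y$ be the set of $x\in J$ such that $(x,y)$ is an undeleted child of a vertex of $X_{y-1}\times\{y-1\}$. If $X_a,\dots,X_{b-1}$ are non-empty, then
\[|J\setminus X_b|\le\big(|J\setminus X_a|-\lfloor(b-a)/2\rfloor\big)_++f\big(J\times(a,b]\big).\]
\end{clm}

\begin{proof}
Call step $y$ \emph{productive} if some vertex of $X_{y-1}\times\{y-1\}$ has a child, deleted or not, in a column of $J\setminus X_{y-1}$. The number of missing columns increases by at most the number of deleted vertices of $J\times\{y\}$, minus one if the step is productive. So we are done if $X_y=J$ for some $y\in[a,b]$. Otherwise, if $d=2$ every step is productive. If $d=1$ and step $y<b$, with direction $\sigma$, is not productive, then $X_{y-1}$ misses the endpoint of $J$ in direction $-\sigma$. So does $X_y\subseteq X_{y-1}$, and hence step $y+1$ is productive.
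\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
Put
\[k=\lceil10^5q^2\log w\rceil,\qquad s=\lfloor w/k\rfloor,\qquad\tau^*=\lfloor s/4\rfloor.\]
Since $w_0$ is large, we have $w\ge20q$ and $s\ge8$, and so $s\ge w/(2k)$ and $\tau^*\ge s/8$.

\textbf{Seeds.} Call a vertex of $I[i,i+1]$ \emph{old} if it was deleted by time $t_j$. There are at most $\eps w$ old vertices. A column $x$ is \emph{good} if for every integer $r\ge0$ the columns $[x-r,x+r]$ contain at most $r/2$ old vertices. We bound the other columns by the usual covering argument. Each of them is the centre of an interval whose length is at most four times the number of old vertices in it. A minimal subcover covers no column more than twice, so at most $8\eps w$ columns of $I$ are not good.

Among the good columns $x$ with $[x-s,x+s]\subseteq I$, choose a maximal set whose mutual distances are at least $s$. Its elements are the \emph{seeds}, and there are at most $2k$ of them. For a seed $x$, let $J_x$ consist of the columns at distance less than $s$ from $x$ for which $x$ is the nearest seed, with ties broken to the left. The $J_x$ are disjoint intervals of length less than $2s$, and $J_x\supseteq[x-\tau^*,x+\tau^*]$. They cover all but at most $8\eps w+2s$ columns of $I$.

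\textbf{The guard.} Let $U(r)$ be the union of the intervals $[x-r,x+r]$ over all seeds if $r<\tau^*$, and let $U(r)=I$ if $r\ge\tau^*$. In both cases $|U(r)|=O((1+r)k)$. Spreader makes trials with these targets. After the final trial she sets $\tau$ equal to its size $m$. At each later step she increases $\tau$ by one if Container has just deleted a vertex in $I$, and then replaces the tokens of the guard by all their undeleted children in the columns $U(\tau)$. As $\tau\le m+c\le3c+1$, the bound on the number of tokens follows.

Now assume that $I$ is supplied in round $i$ and that $f(I[i,i+1])<w$. It suffices to show that the guard is non-empty at time $t_{i+2}$, since tracing back one of its tokens then gives the required path. If $m\ge\tau^*$, then $U(m)=I$. Some column has no deleted vertex in $I[i,i+1]$, and it keeps a token by Claim~\ref{clm:trial}.

So suppose that $m<\tau^*$. Then $c\le m$ at the end of the final trial, and $c\le q\tau$ from then on. Let $t'$ be the time at which $\tau$ reaches $\tau^*$, with $t'=\infty$ if it never does. Put $a=\min(t'+4s,t_{i+2})$ and $r=\min(\tau,\tau^*)$. From the end of the final trial up to time $a$ we have
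\begin{equation}\label{eq:c}
\tau\le5s,\qquad c\le5qs,\qquad c\le40qr.
\end{equation}

\textbf{Few seeds die.} The \emph{cluster} of a seed $x$ consists of the tokens of the guard that descend from its initial tokens along paths staying within the current distance $r$ of $x$. Let $c_x$ count the deletions made in $J_x$ since $t_j$.

By Claim~\ref{clm:trial}, the cluster starts with $2m+1$ tokens, less at most one for each deleted vertex in its columns. Afterwards it loses at most one token to each deleted vertex. Whenever $r$ increases it gains at least one, because a non-empty finite subset of a row has more children than elements. Since $x$ is good, up to and including the first time at which the cluster is empty, its size is at least
\[1+r-(r/2+c_x)=1+r/2-c_x.\]
So a cluster dies only when $c_x\ge1+r/2$.

List the clusters that die by time $a$ in order of death. Let $r_1\le r_2\le\cdots$ be the values of $r$ at their deaths, and put $S_l=\sum_{n\le l}(1+r_n/2)$. The $J_x$ are disjoint, so~\eqref{eq:c} gives $S_l\le40qr_l$. Therefore
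\[S_l-S_{l-1}\ge\frac{r_l}2\ge\frac{S_l}{80q},\qquad S_1\ge1,\qquad S_l\le10qw.\]
It follows that at most $1+160q\log(10qw)\le400q\log w$ clusters die. Their intervals $J_x$ cover at most $800qs\log w\le w/(125q)$ columns. In particular, some cluster is alive at time $a$, and we are done if $a=t_{i+2}$.

\textbf{The cell fills up.} Suppose that $a=t'+4s<t_{i+2}$. From time $t'$ onwards the guard spreads freely in $I$. For each cluster that is alive at time $a$, apply Claim~\ref{clm:strip} to $J_x$ between times $t'$ and $a$. As $4s\ge2|J_x|$, the number of columns of $J_x$ missed by the guard at time $a$ is at most $f(J_x\times(t',a])$. These numbers add up to at most $\eps w+5qs$. So at time $a$ the number of columns of $I$ missed by the guard is at most
\[(8\eps w+2s)+\frac{w}{125q}+(\eps w+5qs)\le\frac{w}{8q}.\]

Let $n=2\lceil w/(8q)\rceil$. In the rows of $I[i,i+1]$ up to row $a+n$, at most $\eps w+5qs+qn<w/2$ vertices are deleted. Some token therefore survives these rows by moving straight up. Suppose that the guard first becomes empty at a time $b\le t_{i+2}$. Then $b>a+n$, and Claim~\ref{clm:strip}, applied to $I$ between times $a$ and $b$, gives $w\le f(I\times(a,b])$. This contradicts $f(I[i,i+1])<w$.
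\end{proof}

The proof of Proposition~\ref{prop:front} is now complete.

\section{The Plane}\label{sec:plane}

We now play on $\ZZ$, against a Container who deletes at most three vertices per step.

\subsection{The strategy}

Let $\theta^0,\theta^1,\theta^2,\theta^3$ be the unit vectors pointing north, east, south and west, with superscripts taken modulo $4$. Spreader maintains a rectangle
\[Q_t=[-\rho^3_t,\rho^1_t]\times[-\rho^2_t,\rho^0_t],\]
whose side $i$ faces direction $\theta^i$. A \emph{front} on side $i$ is a run of the strategy of Proposition~\ref{prop:front}, with $d=2$ and $q=3$, placed so that its rows advance in direction $\theta^i$. It has its own clock, and its initial deleted set consists of the vertices already deleted when it starts. A front is \emph{running} until it stops.

Initially $Q_0=[-1,1]^2$, and side $i$ has a front started from $\{\theta^i,\theta^i+\theta^{i+1}\}$. Thus $B_0$ consists of the eight neighbours of the origin. At step $t$, each side $i$ is treated as follows.
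\begin{enumerate}
\item If it has a running front, then $\rho^i$ increases by one and the front makes a step.
\item If not, but a corner $v$ of this side of $Q_{t-1}$ is occupied, then $\rho^i$ increases by one. Choose one such $v$, and let $v'$ be its neighbour on this side. A new front is started from those of $v+\theta^i$ and $v'+\theta^i$ that are undeleted, if there are any.
\item Otherwise $\rho^i$ does not change.
\end{enumerate}
These moves are legal. At most four fronts run at a time, so $|B_t|=O(\sqrt t\log^{3/2}(t+1))$ for $t\ge1$.

\subsection{Analysis of the strategy}

Let $\phi^i_t$ be the number of claims of the front running on side $i$ at time $t$, or zero if there is none.

\begin{prop}\label{prop:plane}
For every $t$ there are pairwise disjoint sets $F^0_t,\dots,F^3_t\subseteq F_t$ such that
\[2\rho^i_t-|F^i_t|\le\phi^i_t\le\rho^{i-1}_t+\rho^{i+1}_t+1\qquad\text{for all }i.\]
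\end{prop}

\begin{proof}
A token can move beyond the span of its side only from a corner, and then the adjacent side advances too. So the tokens of a front on side $i$ always lie on side $i$ of $Q_t$. The upper bound follows, because $V_t\subseteq H_t$.

Let $T^i_t$ be the union of the territories, up to time $t$, of all fronts on side $i$, together with the pairs $\{v+\theta^i,v'+\theta^i\}$ from rule 2. Put $F^i_t=F_t\cap T^i_t$. Initially $\phi^i_0=2\rho^i_0$. Under rule 2, each of the two new vertices is either claimed or deleted. Successive fronts on one side use different lines, and a front has no claims when it stops. Summing Proposition~\ref{prop:front}(b) over these fronts gives the lower bound.

It remains to see that the sets $T^i_t$ are disjoint. The vertices added to $T^i$ at step $t$ lie on side $i$ of $Q_t$ and outside $Q_{t-1}$. So a conflict could only arise at a corner of $Q_t$, in a step in which both sides that meet there advance. Such a corner lies outside the spans of both of these sides of $Q_{t-1}$. A front can therefore occupy it, or add it to its territory, only if that front occupied the corresponding corner of $Q_{t-1}$. No corner is shared at time $0$, so by induction none is ever shared.
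\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} on $\ZZ$}

We conclude with the argument of Feldheim and Hod~\cite{FH}. Put $\rho_t=\sum_i\rho^i_t$ and $\phi_t=\sum_i\phi^i_t$. We show by induction that $\rho_t\ge3t+4$ and that at least three fronts are running at time $t$. We have $\rho_0=4$.

Suppose that $\rho_t\ge3t+4$. Then $|F_t|\le3t\le\rho_t-4$, and Proposition~\ref{prop:plane} gives
\[\phi_t\ge2\rho_t-|F_t|\ge\rho_t+4.\]
If two adjacent sides had no running front, the upper bounds for the other two would give $\phi_t\le\rho_t+2$. If two opposite sides, say $0$ and $2$, had none, the lower bounds would give $2(\rho^0_t+\rho^2_t)\le|F_t|$, and hence
\[\phi_t=\phi^1_t+\phi^3_t\le2(\rho^0_t+\rho^2_t)+2\le\rho_t-2.\]
Both are impossible. So at least three fronts are running, and $\rho_{t+1}\ge\rho_t+3$.

If $B_t$ were ever empty, no new front would be started afterwards, and all running fronts would eventually stop, by Proposition~\ref{prop:front}(c). We have just seen that this cannot happen. For $t\ge1$ the set $B_t$ lies in $Q_t\setminus Q_{t-1}$, so Spreader occupies a new vertex at every step. She therefore wins for every $q\le3$. Together with~\eqref{eq:fire}, this proves the theorem.\qed

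\appendix
\section{Table of Notations}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Notation} & \textbf{Description} & \textbf{Section}\\
\hline
$B_t$, $F_t$ & Occupied vertices and deleted vertices & 1\\
$\Gamma_d$, $E_y$ & Graph of one front; sideways moves at step $y$ & \ref{sec:key}\\
$H_t$, $T_t$, $V_t$ & Hull of the visited columns; territory; claimed columns & \ref{sec:key}\\
$I$, $w$ & A cell and its width & \ref{sec:tools}\\
$t_j$, $h_j$, $D_j$ & Start and length of round $j$; bound on deletions made around it & \ref{sec:tools}\\
$I[i,i']$ & Vertices of $I$ in the rows of rounds $i,\dots,i'$ & \ref{sec:tools}\\
$f$, $f_j$ & Number of vertices deleted ever, or by time $t_j$ & \ref{sec:tools}\\
$p_j(y,\sigma)$ & Column picked in round $j$ for step $y$ and direction $\sigma$ & \ref{sec:strategy}\\
$Q_t$, $\rho^i_t$, $\phi^i_t$ & Bounding rectangle; its radii; number of claims on side $i$ & \ref{sec:plane}\\
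\hline
\end{tabular}
\end{center}

\end{document}
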